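\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Relative principalization by truncating weighted centers}
\author{Claude}
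\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the relative principalization and order reduction theorems of Abramovich, Temkin and W{\l}odarczyk for logarithmically regular morphisms in characteristic zero. Truncating the weights of a weighted center produces a canonical sequence of unweighted Kummer blow ups, which improves an invariant of the logarithmic fibers. The modification of the base comes from a compactness argument and a form of Gauss's lemma.
\end{abstract}
\maketitle

\section{Introduction}
Schemes and stacks are noetherian, quasi-excellent and of characteristic zero. Stacks are Deligne--Mumford, and the base $B$ is always logarithmically regular.

\subsection{Motivation}
Abramovich and Karu \cite{AK} showed that a dominant morphism of varieties becomes toroidal after modifying its source and target. A functorial version was obtained by Abramovich, Temkin and W{\l}odarczyk \cite{ATW}, extending their absolute algorithm \cite{ATW-log}. Their main theorem principalizes an ideal, and more generally reduces the order of a marked ideal, relative to a base. Desingularization of morphisms is deduced from it in \cite[\S8]{ATW}.

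That proof has two long parts. One is an induction on dimension with marked ideals, which follows coefficient ideals through sequences of blow ups. The other is a monomialization theorem. It passes through integral and saturated reduction, formal and Kummer descent, relative Riemann--Zariski spaces, and an absolute desingularization theorem that requires destackification.

Weighted blow ups \cite{ATW-weighted,McQ} shorten the first part; see \cite{Quek} for the logarithmic case and \cite{ABTW} for foliations and morphisms. They prove a different statement, however, since the theorem only allows centers whose parameters have weight one. The second part was revisited for proper morphisms in \cite{ATW-monomial}, using flattening together with the descent results of \cite{ATW}. Here we replace both parts and keep the unweighted centers. No result of these papers is used.

\subsection{Statement of main results}

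\subsubsection{Functorial relative principalization}
Relative logarithmic orbifolds and abundance of derivations are defined in \S\ref{derivations}. We call $f\colon X\to B$ \emph{rich} if it is a relative logarithmic orbifold and either $\dim B\le1$ or $f$ has abundance of derivations. Every logarithmically smooth morphism is rich.

A \emph{principalization method} takes a logarithmically regular $f\colon X\to B$ and an ideal $I\subseteq\cO_X$. It either fails, or returns a sequence $X_n\to\dots\to X_0=X$ of submonomial Kummer blow ups with centers over $V(I)$, such that all $X_i\to B$ are logarithmically regular and $I\cO_{X_n}$ is monomial. Blow ups with empty center are always omitted.

\begin{theorem}[Principalization]\label{principalization}
There is a principalization method $\cF$ with the following properties.

(i) If $f$ is rich, there is a blow up $B'\to B$, whose center is monomial outside $\overline{f(V(I))}$, such that the base change of $f$ is rich and $\cF$ succeeds on it. Whenever $\cF$ succeeds on a rich morphism, all the $X_i$ are relative logarithmic orbifolds.

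(ii) If $\cF$ succeeds on $(f,I)$, it succeeds after any base change $B'\to B$ with $X\times_BB'$ noetherian, and returns the pulled back sequence.

(iii) The same holds for pullback along any logarithmically regular $X'\to X$.

(iv) Let $i\colon X\hookrightarrow\overline X$ be a suborbifold of pure codimension, and let $\overline I$ be the preimage of $I$ in $\cO_{\overline X}$. Then $\cF(\overline X/B,\overline I)=i_*\cF(X/B,I)$.
\end{theorem}

\subsubsection{Order reduction}
An \emph{order reduction} of a marked ideal $(I,a)$ is a sequence of admissible submonomial Kummer blow ups after which the controlled transform has empty support; see \S\ref{marked}. Theorem~\ref{principalization} is the case $a=1$ of the next result.

\begin{theorem}[Order reduction]\label{main}
There is a method which, given a marked ideal on a logarithmically regular $X\to B$, either fails or returns an order reduction, and which satisfies (i)--(iii). For $i$ as in (iv), the pushforward of its output depends only on the functorial equivalence class of $(X,I,a)$ in $\overline X$.
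\end{theorem}

\begin{remark}\label{comparison}
These are Theorems 1.2.6 and 7.1.1 of \cite{ATW}, which we quote in its arXiv version. Two points of the wording there need correcting. Neither arises for morphisms of finite type.

(i) Abundance is defined there one point at a time, but the proofs treat the derivatives of an ideal as a coherent ideal. Our definition includes this coherence and asks for nothing more (\S\ref{coherence}). Without it, assertion (i) is false (Example~\ref{example1}).

(ii) Without abundance, relative logarithmic orbifolds are stable neither under base change nor under monomial blow ups (Example~\ref{example2}). We therefore define $\cF$, and prove (ii)--(iv), for all logarithmically regular morphisms. We assert that the $X_i$ are orbifolds when $f$ is rich, which covers every case where \cite{ATW} asserts existence.
\end{remark}

\subsection{Methods}

\subsubsection{Truncation}
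Consider a weighted center $J=(t_1^{1/w_1},\dots,t_k^{1/w_k})+N$ with $N$ monomial. For $0<\lambda\le1$ set
\[
L_\lambda=\big(t_1^{\max(1,\lambda/w_1)},\dots,t_k^{\max(1,\lambda/w_k)}\big)+N^\lambda .
\]
Let $\lambda$ increase through $w_k,\dots,w_1,1$. Once one of these ideals is invertible, the next one divided by it is an \emph{unweighted} center. This gives a canonical tower of at most $k+1$ Kummer blow ups, and a direct computation shows that the tower improves the weighted invariant. So there is no induction on dimension, and no coefficient ideal has to be followed beyond one tower.

\subsubsection{Base change}
The monomial part $N$ exists only after modifying $B$. By compactness, it suffices to find it in a local ring of the limit of all modifications. There the monomials are totally ordered, and Gauss's lemma applies. Besides basic logarithmic geometry and Popescu's theorem, the only substantial input is classical resolution of singularities, applied to the base alone.

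\subsubsection{Earlier ideas}
Weighted centers and their invariant come from \cite{ATW-weighted,McQ}, and centers with a monomial part from \cite{Quek}. Extended Rees algebras are used as in \cite{Wlo,QR}. Lemmas~\ref{exchange} and \ref{rigidity} adapt W{\l}odarczyk's replacement lemma and his proof of uniqueness through admissibility \cite{Wlo}; see also \cite{Tem-dream}. Lemma~\ref{contact} is a Newton polyhedron argument close to \cite{Brais}. Clean and balanced ideals, and approximation modulo open ideals, are from \cite{ATW}. The compactness argument goes back to Zariski, and Proposition~\ref{trick} is a version of Hironaka's trick. Unbounded dimension is handled much as in \cite{Wlo-qe}. To our knowledge, the tower and the proof of Theorem~\ref{cleaning} are new.

\subsection{Conventions}
We write ``log'' for ``logarithmic(ally)''. Log structures and fiber products are fs. Points are geometric, $\cO_x$ is the strict henselization, and ``locally'' refers to the \'etale topology. A \emph{monomial} is a section of the log structure, so units are monomials. The zero ideal counts as a monomial ideal.

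\section{Relative logarithmic orbifolds}

\subsection{Logarithmically regular morphisms}

\subsubsection{Monomials}\label{toric}
We use the following standard facts about a log regular stack \cite{Kato,Niziol}. The ring $\cO_x$ is normal, and $\widehat\cO_x\cong k(x)[[z_1,\dots,z_n]][[\overline M_x]]$. The monomials are the functions invertible off the boundary, so a divisor of a monomial is a monomial. A monomial lying in a monomial ideal is divisible by one of its monomial generators. Prime ideals of $M_x$ generate primes of $\cO_x$, and these include the components of the boundary. A log blow up is the normalized blow up of a monomial ideal. Direct images of monomial ideals under log blow ups are monomial, by flat base change from the toric case.

\subsubsection{Charts}\label{charts}
Let $f\colon X\to B$ send $x$ to $b$, and put $G_x=\operatorname{Coker}(\overline M_b^\gp\to\overline M_x^\gp)$. By \cite[III.1.2.7]{Ogus} there is locally a \emph{neat} chart $P\to Q$, meaning that $P=\overline M_b$, $P^\gp\subseteq Q^\gp$ and $Q^\gp/P^\gp=G_x$. After localizing $Q$, we may assume that it is the preimage of $M_x$ in $Q^\gp$. Write $u^q$ for the monomial attached to $q\in Q$, and
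\[
h\colon X\to B_P[Q]=B\times_{\Spec\QQ[P]}\Spec\QQ[Q].
\]
By \cite[\S5]{MT}, $f$ is log regular at $x$ if and only if $h$ is regular at $x$. Log regular morphisms include the log smooth ones and are stable under composition and noetherian base change. A stack is log regular if and only if it is so over $\QQ$.

From now on $f$ is log regular, and $\Omega$ is its module of log differentials. By Popescu's theorem \cite[Tag 07GC]{Stacks}, $\cO_x$ is a filtered colimit of log smooth algebras over $B$. In particular $\Omega$ is flat. Put $\Omega(x)=\Omega\otimes k(x)$.

\subsubsection{Logarithmic fibers and parameters}\label{fibers}
Let $S_x=\cO_x/\fp_x$ be the local ring of the fiber of $h$. This regular ring is the \emph{log fiber} at $x$. The ring of $B_P[Q]$ is graded by $G_x$, and its parts of nonzero degree vanish at $x$. The part of degree zero is the ring of $B_P[\widetilde P]$, where $\widetilde P=Q\cap P^\gp$ consists of the quotients of monomials of $B$ that are regular at $x$. Let $R_x$ be its strict henselization at the image of $x$, with residue field $\kappa_x$. Then
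\begin{equation}\label{px}
\fp_x\text{ is generated by $\fm_{R_x}$ and the non-invertible monomials.}
\end{equation}
So $\fp_x$ is independent of the chart and is stable under log derivations over $B$.

The differential kills $\fp_x+\fm_x^2$ in $\Omega(x)$. The induced map $\fm_x/(\fp_x+\fm_x^2)\to\Omega(x)$ is injective, because it is injective into the quotient $\Omega_{S_x/\kappa_x}\otimes k(x)$. Hence $t_1,\dots,t_k\in\fm_x$ have independent differentials in $\Omega(x)$ if and only if they are part of a regular system of parameters of $S_x$. We then call them \emph{parameters}.

A \emph{suborbifold} is a strict closed substack that is log regular over $B$. By the local flatness criterion for $h$, this means that its ideal is generated by parameters at each of its points.

\subsubsection{Test morphisms}\label{tests}
A \emph{test morphism} $X'\to X$ is a log regular morphism to a noetherian base change $X\times_BB'$; we regard $X'$ over $B'$. If $x'\mapsto x$, then $\fp_x\subseteq\fp_{x'}$ by \eqref{px}. The map $\Omega(x)\otimes k(x')\to\Omega(x')$ is injective for base changes and log smooth morphisms, and hence in general by Popescu's theorem. So parameters pull back to parameters. For suitable coefficient fields, $\widehat S_x\to\widehat S_{x'}$ is therefore an inclusion
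\begin{equation}\label{fibermap}
k[[t]]\subseteq k'[[t,t']].
\end{equation}

\subsection{Abundance of derivations}\label{derivations}

\subsubsection{The definitions}\label{abc}
Derivations are always logarithmic and relative to the base. Let $\cD_x$ be the stalk of the sheaf of derivations. A functional on $\Omega(x)$ is \emph{realized} if it comes from $\cD_x$. The morphism $f$ is a \emph{relative logarithmic orbifold} if the following hold at every $x$.
\begin{itemize}
\item[(a)] For every parameter $t$ there is $\partial\in\cD_x$ with $\partial t$ a unit.
\item[(b)] Every functional on $\Omega(x)$ that kills $d\cO_x$ is realized.
\end{itemize}
These are the two surjectivity conditions defining ``logarithmically separating'' in \cite[\S2.5]{ATW}. The morphism has \emph{abundance of derivations} if moreover:
\begin{itemize}
\item[(c)] For each prime $\fq\subset\cO_x$, no nonzero element of $\Omega\otimes k(\fq)$ is killed by all of $\cD_x$.
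\end{itemize}

Under (a), inverting a matrix gives \emph{dual} derivations for any parameters $t_1,\dots,t_k$, that is, $\partial_it_j=\delta_{ij}$. Condition (a) always holds at the closed point of $\Spec\widehat\cO_x$. Indeed, there $\Omega/\fm^n\Omega$ is flat, hence free, for all $n$, so every functional lifts.

\begin{lemma}\label{rich}
If $X\to B$ is rich, so are its suborbifolds. So is $X'\to B'$, whenever $B'\to B$ is a modification and $X'\to X\times_BB'$ is log smooth.
\end{lemma}
\begin{proof}
For a suborbifold $H=V(t)$, dual derivations split off $\Omega_{H/B}$ as a direct summand of $\Omega|_H$. The conditions pass to $H$ on replacing each $\partial$ by $\partial-\sum\partial(t_i)\partial_i$.

Locally, $\Omega_{X'/B'}$ is the direct sum of the pullback of $\Omega$ and a finite free module. This gives (c), and hence (a), in the abundant case. It also shows that a functional on $\Omega(x')$ is realized if its restriction to $\Omega(x)$ is a $k(x')$-combination of realized ones. As $\Omega(x)/\langle d\cO_x\rangle$ has finite dimension, every functional killing $d\cO_x$ is realized. This gives (b).

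It remains to check (a) when $\dim B\le1$. Then $\cO_{b'}=\cO_b$ and $\overline M_{b'}$ is $0$ or $\mathbb N$, so $\kappa_{x'}=k(b)$. Let $t$ be a parameter at $x'$, and put $E=S_{x'}/(\fm_x+\fm_{x'}^2)$. If $t=0$ in $E$, then $dt$ is a nonzero combination of differentials of parameters at $x$, and we use (a) at $x$. Otherwise some $k(x)$-derivation $E\to k(x')$ does not kill $t$. It gives a functional on $\Omega(x')$ that kills $d\cO_x$, and so is realized.
\end{proof}

\section{Monomialization}
Fix a closed subset $T\subseteq B$. Treating components separately, we assume that $B$ is integral.

\subsection{Modifications of the base}

\subsubsection{Permissible blow ups}
As in \cite{ATW}, a \emph{blow up} $B'\to B$ with center $\fa\ne0$ is a morphism of log stacks whose underlying morphism blows up $\fa$, which is an isomorphism off $V(\fa)$, and which makes $\fa$ monomial. We call it \emph{permissible} if $B'$ is log regular and $\fa$ is monomial outside $T$. We say that $B'$ is \emph{snc} if it is regular and its boundary has strict normal crossings.

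We use classical resolution in the following form \cite[Theorems 1.1.11 and 1.1.13]{Tem}. For a closed substack $Z\subsetneq B$ there is a sequence of blow ups over $Z\cup B_{\rm sing}$ which makes $B$ regular and turns $Z$ into a Cartier divisor with strict normal crossings support. It is functorial for regular morphisms.

\begin{lemma}\label{base}
(i) A composition of permissible blow ups is permissible.

(ii) If $\fa\ne0$ is monomial outside $T$, it becomes invertible and monomial on some permissible snc $B'$. In particular, finitely many permissible blow ups are dominated by a permissible snc one.

(iii) Let $b$ be a point of $T$, $c\in\cO_b$ and $n\ge1$. On some permissible $B'$, the ideal $(c)+\fm_b^n$ becomes monomial at every point over $b$.
\end{lemma}
\begin{proof}
(i) If $\pi\colon B_1\to B$ blows up $\fa$ and is followed by the blow up of $\fb$, then the composition blows up $\fa\cdot\pi_*(\fa^n\fb)$ for large $n$. Outside $T$ the map $\pi$ is a log blow up, so this ideal is monomial there.

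(ii) Apply resolution to the product of $\fa$ with the ideal of the boundary, and take the resulting divisor as the new boundary. The formula in (i) combines the sequence into one blow up, and we multiply its center by $\fa$. At a point $b\notin T$, our ideal is pulled back from a torus-invariant ideal along the regular morphism $\Spec\cO_b\to\Spec\QQ[\overline M_b]$. By functoriality the same is true of all the centers. So the combined center is monomial at $b$. For the last assertion, take for $\fa$ the product of the given centers.

(iii) We may assume that $b$ is not generic. Let $\ft$ be the $n$th power of the ideal of its closure. Let $U\to B$ be a connected affine \'etale neighborhood on which $c$ is defined. By Zariski's main theorem, $U$ is dense and open in a normal $\overline U$ that is finite over $B$. Extend $(c)+\ft\cO_U$ to an ideal $\fb\supseteq\ft\cO_{\overline U}$. The norms of sections of $\fb$ generate an ideal $\fa\subseteq\cO_B$ with $V(\fa)\subseteq T$. Apply (ii) to $\fa\ft$.

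Locally on $B'$, the ideal $\fa$ is generated by one norm $\Nm(g)$. For $g'\in\fb$, the function $\Nm(\lambda g-g')/\Nm(g)$ is regular for all $\lambda\in\QQ$. So the characteristic polynomial of $g'/g$ has regular coefficients, and $g'/g$ is regular on the normal scheme $U\times_BB'$. Thus $\fb$ is generated there by $g$. It contains a monomial generator of $\ft$, so $g$ is a monomial.
\end{proof}

\subsection{The limit of all models}

\subsubsection{Models}\label{models}
Suppose that $X$ is an integral affine scheme with a global chart. A \emph{model} consists of a permissible snc $B_i\to B$ and a composition of log blow ups $X_i\to X\times_BB_i$ with nonzero centers. The models form a cofiltered system. Each $X_i\to X$ is proper and birational, and $\Omega_{X_i/B_i}$ is the pullback of $\Omega$.

Take compatible points $x_i$ of the $X_i$, with images $b_i$ in $B_i$ and $x$ in $X$. Form the strictly henselian local rings
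\[
V=\varinjlim\cO_{b_i},\qquad A=\varinjlim\cO_{x_i}.
\]
\emph{In both rings the monomials are totally ordered by divisibility.} Indeed, $\overline M^\gp_{x_i}$ is generated by the chart of $X$ and the boundary components of $B_i$. So a quotient of two local monomials is a quotient of local generators of two global invertible monomial ideals, and we can blow up their sum. The same applies on $B_i$.

The monomial primes of $A$ therefore form a chain. It is finite, because $\dim\cO_{x_i}\le\dim\cO_x$ by the dimension inequality.

\begin{lemma}[Gauss lemma]\label{gauss}
Suppose that $x$ lies over $T$ and $\fp_{x_i}=\fm_{x_i}$ for all $i$. Then the maximal ideal $\fm$ of $A$ is generated by monomials, and so is every finitely generated ideal $K$ with radical $\fm$.
\end{lemma}
\begin{proof}
By the total ordering, a quotient of monomials of $B_i$ that is regular at $x_i$ lies in $V$. Hence $R_{x_i}\to A$ factors through $V$. The maximal ideal of $V$ is generated by monomials, by Lemma~\ref{base}(iii). So the first claim follows from \eqref{px}.

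By Nakayama's lemma, it remains to show that each $g\in A$ is congruent modulo $\fm K$ to a monomial or to zero. The ideal $\fm K$ contains a power of each $\fm_{x_i}$. In particular, by Lemma~\ref{base}(iii), an element of $V$ is either a monomial of $V$ or lies in $\fm K$.

The maps $G_{x_i}\to G_{x_j}$ are surjections of finitely generated abelian groups. So we can fix $i$ such that $g\in\cO_{x_i}$ and they are bijective for all $j\ge i$. Take a neat chart $P\to Q$ at $x_i$, and put $\kappa=\kappa_{x_i}$. Lift a $\kappa$-basis of $k(x_i)$ to a set $E\subset\cO_{x_i}$.

We claim that the residues of $E$ remain linearly independent over the residue field of $V$. As $\kappa$ is algebraically closed, it suffices to show that elements $z_1,\dots,z_r\in k(x_i)$ algebraically independent over $\kappa$ remain so over each $k(b_j)$. Their lifts have independent differentials in $\Omega(x_i)$, and hence in $\Omega(x_j)$. The differential kills $\fm_{x_j}=\fp_{x_j}$ in $\Omega(x_j)$. So a relation $F(z)=0$ over $k(b_j)$ forces all partial derivatives of $F$ to vanish at $z$. This is impossible for $F\neq0$ of least degree, which proves the claim.

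By \eqref{px}, modulo any power of $\fm_{x_i}$ we can write $g$ as a finite sum of terms $cu^qe$ with $c\in R_{x_i}$, $q\in Q$ and $e\in E$. Among the occurring $q$ of a given class $\gamma\in G_{x_i}$, one can choose $q_\gamma$ so that all the quotients $u^{q-q_\gamma}$ lie in $V$. Collecting terms and discarding those in $\fm K$ gives
\[
g\equiv\sum c_{\gamma,e}\,u^{q_\gamma}e\pmod{\fm K},
\]
where the pairs $(\gamma,e)$ are distinct and each $c_{\gamma,e}$ is a monomial of $V$.

If the sum is not empty, choose $m=c_{\gamma_0,e_0}u^{q_{\gamma_0}}$ dividing all the $c_{\gamma,e}u^{q_\gamma}$. By the choice of $i$, a quotient can be a unit only when $\gamma=\gamma_0$, and it is then a unit of $V$. So the sum divided by $m$ reduces to a nontrivial combination of the residues of $E$ over the residue field of $V$. By the claim it is a unit.
\end{proof}

\subsection{The cleaning theorem}

\subsubsection{Clean ideals}
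An ideal $C$ is \emph{clean} at $x$ if $C_x\not\subseteq\fp_x$. It is \emph{balanced} at $x$ if $C_x$ is a monomial times a clean ideal. By \eqref{fibermap}, test morphisms preserve and reflect cleanness. Under (a), being clean means that some iterated derivative of a section is a unit. So both conditions are open on an orbifold.

We call $C$ \emph{cleanable} if locally there is a monomial ideal $N\supseteq C$ such that $C/N$ is clean on the log blow up of $N$. Then $C/N$ is clean after any test morphism making $N$ invertible, since such a morphism factors through that blow up. The zero ideal is cleanable, with $N=0$.

\begin{theorem}\label{cleaning}
If $f$ is rich and $V(C)$ lies over $T$, then $C$ becomes cleanable after a permissible blow up of $B$.
\end{theorem}
\begin{proof}
{\sc Reduction to a point of the limit.} By Lemma~\ref{base}(ii) we may assume that $X$ is as in \S\ref{models} and that $C\ne0$. It suffices to make $C$ balanced on one model $X_i$. Indeed, the monomial factor is determined by the localization of $C$ at $\fp_{x_i}$, so the local factors form an invertible monomial ideal $N'$. Let $N$ be its direct image on $X\times_BB_i$. The monomial ideal $N\cO_{X_i}/N'$ contains a clean ideal, so it is trivial. Thus $X_i$ maps onto the log blow up of $N$, and $C/N$ is clean there.

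The unbalanced loci in the $X_i$ are closed, by Lemma~\ref{rich}, and they map to one another. If none is empty, their limit has a point \cite[Tag 0A2W]{Stacks}. So it suffices to show, for given compatible points $x_i$, that $C$ is balanced at one of them. We may assume that $x\in V(C)$.

{\sc The case $\dim B\le1$.} Choose $i$ with $\fm_{b_i}$ monomial. From then on $\fp_{x_j}$ is generated by monomials, so it defines the log stratum. Expand generators of $C$ as $g=\sum g_q(z)u^q$ in $\widehat\cO_{x_i}=k[[z]][[\overline M_{x_i}]]$. On some log blow up $X_j$ of $X_i$, one monomial $u^{q_0}$, occurring say in $g$, divides all the occurring monomials at $x_j$. Over $\widehat\cO_{x_i}$, the stratum of $x_j$ is a torus $\Spec k[[z]][L]$. On it $g/u^{q_0}$ restricts to $\sum_{q\in q_0+L}g_qu^{q-q_0}\ne0$. So $C/u^{q_0}$ is clean.

{\sc The abundant case.} The derivations in $\cD_x$ extend to all $\cO_{x_i}$ and to $A$. Let $K\subseteq\cO_x$ be the smallest $\cD_x$-stable ideal containing $C$. Consider the ideals $K'=\mu KA\subseteq A$, where $\mu$ is a quotient of monomials and $V(K')\subseteq V(KA)$. They are finitely generated, nonzero and $\cD_x$-stable.

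Let $\fq$ be a minimal prime of such a $K'$. In characteristic zero it is again $\cD_x$-stable. It determines compatible points $\xi_i$ over $T$, whose limit ring is the strict henselization of $A_\fq$. There is no parameter $t$ at $\xi_i$, since by (c) some $\partial\in\cD_x$ would send $t$ to a unit. So Lemma~\ref{gauss} applies to the $\xi_i$. The monomials in $\fq$ thus generate a prime that agrees with $\fq$ in $A_\fq$, so $\fq$ is monomial. Also $K'A_\fq=mA_\fq$ for a monomial $m$ of $A$.

It follows that there are only finitely many sets $V(K')$. Choose $K'$ with $V(K')$ minimal, and suppose that it has a minimal prime $\fq$. At a finite level, $K'/m$ has poles only along boundary components that do not pass through $\xi_i$. So there is a monomial $n\notin\fq$ with $K''=(n/m)K'\subseteq A$. By the total ordering, $n$ divides every monomial in $\fq$, so $V(n)\subseteq V(\fq)$. Hence
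\[
V(K'')\subseteq V(n)\cup V(K')=V(K'),\qquad \fq\notin V(K''),
\]
contrary to minimality. So $K'=A$.

Thus $K\cO_{x_i}=(m)$ for some $i$ and some monomial $m$. The ideal $m\fp_{x_i}$ is $\cD_x$-stable and does not contain $K$, so it does not contain $C$. Hence $C/m$ is clean at $x_i$.
\end{proof}

\section{Kummer blow ups and transforms}

\subsection{Weighted centers}

\subsubsection{$\QQ$-ideals}
A \emph{valuation} $v$ on $X$ is a morphism from the spectrum of a valuation ring. A \emph{$\QQ$-ideal} is a formal root $I^{1/n}$ of an ideal, with $v(I^{1/n})=v(I)/n$. We write $I\le J$ if $v(I)\ge v(J)$ for all $v$, and we identify $I$ and $J$ if both inequalities hold. For ideals, $I\le J$ says that $I$ lies in the integral closure of $J$. Sums, products, positive powers and pullbacks are defined. Inequalities can be checked on faithfully flat or proper surjective covers.

For $c\in\QQ_{>0}$ let $J_c$ be the ideal of functions $g\le J^c$, and put $J_c=\cO_X$ for $c\le0$.

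\subsubsection{The definition}
Let $1\ge w_1\ge\dots\ge w_k>0$ be rational, with $k\ge0$. A \emph{center of type $w$} is a $\QQ$-ideal which locally has a presentation
\[
J=(t_1^{1/w_1},\dots,t_k^{1/w_k})+N=(t^{1/w})+N,
\]
where $N$ is a root of a monomial ideal and the $t_i$ are parameters at every point of $V(J)$. We pad types with zeros and order them lexicographically. A center is \emph{submonomial} if locally all $w_i=1$. On an orbifold these are the submonomial Kummer ideals of \cite{ATW}, taken up to integral closure.

\subsubsection{The extended Rees algebra}\label{rees}
Take a presentation on a scheme $U$ with chart $Q$, where $N=(u^{q_1},\dots,u^{q_r})^{1/d}$. Choose $e\ge1$ with $e$ and all $ew_i$ integral. Let $Q'\subset Q^\gp\oplus\mathbb Z\sigma$ be the saturation of the monoid generated by $Q$, $\sigma$ and the $q_j-de\sigma$. Put $s=u^\sigma$ and
\[
W=V(t_i-s^{ew_i}y_i:\ i\le k)\ \subset\ Y=U_Q[Q']\times\mathbb A^k_y .
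\]
The scheme $Y$ is log smooth over $U$, with relative differentials $d\log s,dy_1,\dots,dy_k$. Where $s\ne0$ we have $W=U\times\mathbb G_m$. Points of $W$ with $s=0$ lie over $V(J)$, so the displayed equations are parameters there. Hence $W$ is a suborbifold of $Y$.

In particular, $W$ is normal and $s$ is not a zero divisor on it. Since $\cO_W$ is finite over $\cO_U[s,t_is^{-ew_i},u^{q_j}s^{-de}]$, it is the integral closure $\bigoplus_nJ_{n/e}\,s^{-n}$ of this algebra in $\cO_U[s^{\pm1}]$. Reading off the graded pieces, for all $e$, gives
\begin{equation}\label{pieces}
J_c=\big(t^\alpha m:\ \alpha\in\mathbb N^k,\ m\text{ a monomial in }N_{c-\langle w,\alpha\rangle}\big).
\end{equation}

\begin{lemma}[Exchange]\label{exchange}
Let $x\in V(J)$, $c>0$ and $c\ge w_j$. Suppose that $z\in J_c$ and that $t_1,\dots,t_{j-1},z$ are parameters at $x$. Then $c=w_j$, and near $x$ the center has a presentation beginning with $t_1,\dots,t_{j-1},z$.
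\end{lemma}
\begin{proof}
By \eqref{pieces}, $z=\sum_{w_i\ge c}a_it_i+z'$, where $z'$ is a combination of generators involving only the $t_i$ with $w_i<c$. These generators lie in $\fm^2+\fp$ at every point of $V(J)$. So $a_i$ is a unit for some $i\ge j$, and then $w_i=w_j=c$. Solving for $t_i$ shows that it can be replaced by $z$.
\end{proof}

\subsection{Submonomial Kummer blow ups}\label{kummer}
Let $J$ be submonomial. Its \emph{Kummer blow up} $X'\to X$ is the stack-theoretic Proj of $\bigoplus_{n\ge0}J_n$, with the exceptional divisor added to the boundary. It is proper. Locally $X'=[W^\circ/\mathbb G_m]$, where $e=1$ and $W^\circ\subset W$ is the open set on which $(y)+N/s$ is trivial. We call $W^\circ$ the \emph{cover} of the blow up. On it $J=(s)$, and $N=(s)$ wherever all $y_i$ vanish. The equations $t_i=sy_i$ give the following properties.
\begin{itemize}
\item[(K1)] $X'$ is log regular over $B$, and its formation commutes with test morphisms. If $X$ is rich then so is $X'$, by Lemma~\ref{rich} applied to $Y$, to $W$, and to local sections of $W^\circ\to X'$.
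\item[(K2)] The strict transform of a suborbifold $H=V(t_1,\dots,t_c)$ is $V(y_1,\dots,y_c)$, and it is the blow up of $J|_H$.
\item[(K3)] If $t_1,\dots,t_k,z_1,\dots,z_r$ have independent differentials at a point, then $y_1,\dots,y_k,z_1,\dots,z_r$ do at all points of $W^\circ$ above it.
\item[(K4)] Extend a derivation $\partial$ of $U$ to $U\times\mathbb G_m$ by $\partial s=0$. Then $s\partial$ extends to $W$, by $y_i\mapsto\partial t_i$. If $\partial t_i=c_it_i$ for all $i$, then $\partial$ itself extends, by $y_i\mapsto c_iy_i$.
\end{itemize}

\subsection{The tower of a center}

\subsubsection{Truncations}
For rational $0<\lambda\le1$, let $J^{[\lambda]}$ be obtained from a presentation of $J$ by replacing each $w_i$ with $\min(w_i,\lambda)$. Put $L_\lambda=(J^{[\lambda]})^\lambda$. Then $J=L_1\le L_\lambda$.

This is independent of the presentation. First, \eqref{pieces} restricted to $V(t)$ shows that the monomials in $J_c$ are those in $N_c$, so $J$ determines $N$ along $V(J)$. Second, each generator \eqref{pieces} of $J_c$ lies in $J^{[\lambda]}_{\min(c,\lambda)}$: either it involves a $t_i$ with $w_i\ge\lambda$, or its weight is unchanged. Applied to the parameters of another presentation, this shows that either truncation dominates the other.

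\subsubsection{The construction}\label{towerdef}
The \emph{tower} of $J$ has one Kummer blow up for each $\lambda\in\{w_1,\dots,w_k,1\}$, taken in increasing order. After step $\lambda$, the ideal $L_\lambda$ will be the product of the exceptional ideals so far. On the iterated cover, let $\ell_\lambda$ denote the corresponding product of the functions $s$.

For the smallest $\lambda$ we blow up $L_\lambda=(t_1,\dots,t_k)+N^\lambda$. If $\lambda'$ follows $\lambda$, then $L_{\lambda'}=(t_i:w_i\ge\lambda')+L_\lambda^{\lambda'/\lambda}$. At step $\lambda'$ we blow up
\begin{equation}\label{step}
L_{\lambda'}/L_\lambda=(t_i/\ell_\lambda:\ w_i\ge\lambda')+(\ell_\lambda)^{\lambda'/\lambda-1}.
\end{equation}
The left side is globally defined, and the right side is submonomial by (K3). The tower is trivial outside $V(J)$ and commutes with test morphisms.

\begin{example}
For $J=(t_1^2,t_2^3)$ the ideals $L_\lambda$ are $(t_1,t_2)$, $(t_1,t_2^{3/2})$ and $J$. The three centers are $(t_1,t_2)$, then $(t_1/s_1,s_1^{1/2})$, and then $(s_1s_2)$.
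\end{example}

\subsubsection{Levels}
A derivation has \emph{level $j$} with respect to $t_1,\dots,t_k$ if $\partial t_i\in(t_i)$ for all $i<j$. By \eqref{pieces}, it maps $J_c$ into $J_{c-w_j}$.

\begin{lemma}\label{tower}
Suppose that the $dt_i$ are independent at all points of $U$, and let $H=V(t)$. On the last cover of the tower put $\ell=\ell_1$ and $y_i=t_i/\ell_{w_i}$.

(i) The $dy_i$ are everywhere independent. The morphism $V(y)\to H$ is log smooth, and it is surjective if $N$ is nowhere the zero ideal.

(ii) If $\partial$ has level $j\le k$, then $\ell_{w_j}\partial$ extends to a derivation of the last cover which kills all $\ell_\lambda$ and has level $j$ with respect to $y$.

(iii) Let $j\le k$. If $y_1,\dots,y_{j-1}$ vanish at a point, then $(\ell_{w_i})=(\ell)^{w_i}$ there for all $i\le j$. Where all $y_i$ vanish, we also have $N=(\ell)$.
\end{lemma}
\begin{proof}
(i) Independence follows from (K3). At each step, the transform of $H$ is the cover of the blow up of the monomial part of the center.

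(ii) Use the first part of (K4) at the steps $\lambda\le w_j$. The later centers only involve parameters with $i<j$, so the second part applies to them.

(iii) At a step $\lambda'>w_j$ only indices $i<j$ occur, and $t_i/\ell_{\lambda'}$ is a multiple of $y_i$. So at our point the exceptional ideal equals the monomial part of \eqref{step}. This says that $(\ell_{\lambda'})^{1/\lambda'}=(\ell_\lambda)^{1/\lambda}$, which gives the first claim. If all $y_i$ vanish, the same reasoning applies to every step, including the first.
\end{proof}

\section{Marked ideals and maximal contact}

\subsection{Admissibility and the invariant}\label{marked}
A \emph{marked ideal} is a pair $(I,a)$ with $a$ a positive integer. Its \emph{support} is the set of points where $IS_x$ has order at least $a$. A center $J$ is \emph{admissible} if $I\le J^a$. If $J$ is also submonomial, the \emph{controlled transform} under its blow up is $(I/s^a,a)$.

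If $J$ is admissible, then $I\le L_\lambda^a$ for all $\lambda$. So every step of its tower is admissible, and the final controlled transform is $(I/\ell^a,a)$.

Give $\widehat S_x$ the trivial log structure. Let $\inv_x$ be the least type of an admissible center of $\widehat S_x$ passing through the closed point. We will see that this minimum exists on the support. Off the support there is no such center, and we put $\inv_x=\infty$. The entries are inverse to those in \cite{ATW-weighted}, so a larger invariant is better.

\subsection{Contact sequences}

\subsubsection{The definition}
Let $t_1,\dots,t_k$ be functions near $x$, and let $w$ be a type of length $k$. An \emph{operator of level at most $j$} is a product $\Delta=\delta_1\cdots\delta_n$ of derivations with chosen levels $j_1,\dots,j_n\le j$. Its \emph{cost} is $|\Delta|=\sum w_{j_\nu}$. We call $t$ a \emph{contact sequence} of type $w$ at $x$ if:
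\begin{itemize}
\item those $t_i$ that vanish at $x$ are parameters;
\item each $t_j$ lies in the ideal generated by the $\Delta g$, where $g\in I$, the operator $\Delta$ has level at most $j$, and $|\Delta|\le a-w_j$.
\end{itemize}
Since derivations preserve $\fp_x$, a contact sequence restricts to one on $\widehat S_x$.

\begin{lemma}[Rigidity]\label{rigidity}
Let $t$ be a contact sequence of type $w$ at $x$. Let $J$ be an admissible center through $x$, whose type $w'$ satisfies $(w'_1,\dots,w'_k)\le w$. Then equality holds, and $J$ has a presentation beginning with $t_1,\dots,t_k$. In particular all $t_i$ vanish at $x$, and $\Delta I\subseteq J_{a-|\Delta|}$ for every operator of level at most $k$.
\end{lemma}
\begin{proof}
Suppose that a presentation begins with $t_1,\dots,t_{j-1}$, with weights $w_1,\dots,w_{j-1}$. Then $w'_j\le w_j$, so operators of level at most $j$ map $J_a$ into $J_{a-|\Delta|}$. Hence $t_j\in J_{w_j}$, and Lemma~\ref{exchange} continues the induction.
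\end{proof}

\begin{lemma}\label{contact}
Let $x$ be in the support, and let $D$ be a module of derivations at $x$ satisfying (a). There is a contact sequence $t$ of parameters, formed with derivations from $D$, such that $(t^{1/w})$ is admissible on $\widehat S_x$. Its type $w$ is $\inv_x$.
\end{lemma}
\begin{proof}
Suppose that $t_1,\dots,t_{j-1}$ have been found. Suppose also that they extend to a full system of parameters $(t,z)$ which gives an admissible center on $\widehat S_x$ when every $z_i$ has weight $w_{j-1}$. For $j=1$ this holds with $w_0=1$.

Expand the elements of $I$ in $\widehat S_x=k(x)[[t,z]]$. If no term $t^\alpha z^\beta$ with $\langle w,\alpha\rangle<a$ occurs, we stop. Otherwise, taking the maximum over such terms, put
\begin{equation}\label{newton}
w_j=\max\frac{a-\langle w,\alpha\rangle}{|\beta|}\le w_{j-1}.
\end{equation}
The maximum exists because there are finitely many numerators. Giving the $z_i$ weight $w_j$ yields an admissible center $J$ on $\widehat S_x$.

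Let the maximum be attained by a term $t^\alpha z^\beta$ of $g\in I$, and take derivations dual to $(t,z)$. Apply them to $g$, in any order, with multiplicities $(\alpha,\beta)$. The result is a unit, because no other term of $g$ divides $t^\alpha z^\beta$. As $\beta\ne0$, we can write this unit as $\partial_{z_i}\Delta g$, where $\Delta$ has level at most $j$ and cost $a-w_j$. Put $t_j=\Delta g$. Its image lies in $J_{w_j}$ and $\partial_{z_i}t_j$ is a unit, so $t_1,\dots,t_j$ are parameters. By Lemma~\ref{exchange}, $t_j$ can replace one of the $z$'s in $J$, which restores the hypothesis.

The process stops after at most $\dim S_x$ steps. The resulting type is least by Lemma~\ref{rigidity}.
\end{proof}

\begin{corollary}\label{invariant}
(i) The invariant exists and is preserved by test morphisms.

(ii) For fixed $a$, there is no infinite strictly increasing sequence of invariants of bounded length.

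(iii) On an orbifold, $\inv\ge\inv_x$ in a neighborhood of $x$.
\end{corollary}
\begin{proof}
(i) Apply Lemma~\ref{contact} to $\widehat S_x=k[[t]]$ and its $k$-linear derivations. The contact sequence and the center both extend along \eqref{fibermap}.

(ii) Once $w_1,\dots,w_{j-1}$ are fixed, \eqref{newton} leaves finitely many values of $w_j$ above any positive bound.

(iii) A contact sequence and its dual derivations involve finitely many identities, so they spread to a neighborhood. Apply Lemma~\ref{rigidity} to the log fibers there. If $\inv_x=\infty$, some derivative of order less than $a$ of a section of $I$ is a unit, which is an open condition.
\end{proof}

\section{Relative logarithmic order reduction}

\subsection{The method}

\subsubsection{Good centers}
An admissible center $J$ of type $w$ is \emph{good} if $\inv=w$ on $V(J)$ and the controlled transform under its tower has $\inv>w$ everywhere. Then $V(J)=\{\inv\le w\}$. So if $V(J)$ is not empty, $w$ is the minimum of $\inv$. By Corollary~\ref{invariant}(i), good centers pull back to good centers under test morphisms.

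\begin{proposition}\label{unique}
There is at most one good center of a given type.
\end{proposition}
\begin{proof}
Two such centers $J$ and $J'$ have the same support. We compare them on $\Spec\widehat\cO_x$, for $x$ in that support. There (a) holds at the closed point, by \S\ref{abc}. So Lemmas~\ref{contact} and \ref{rigidity} give presentations
\[
J=(t^{1/w})+N,\qquad J'=(t^{1/w})+N'
\]
with the same $t$, which admits dual derivations.

Suppose that $N\not\le N'$. On a suitable log blow up there is then a point over $x$ at which $N$ is the root of a single monomial and $N'/N$ is a monomial $\QQ$-ideal vanishing at the point. By Lemma~\ref{tower}(i), the last cover of the tower of $J$ has a point above it where all $y_i$ vanish. There, by Lemma~\ref{tower}(iii),
\[
I/\ell^a\le(J'/\ell)^a=\big((y^{1/w})+N'/N\big)^a .
\]
The ideal $N'/N$ is zero on the log fiber, so $\inv\le w$ at this point. This contradicts the goodness of $J$. By symmetry, $N=N'$.
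\end{proof}

\subsubsection{The algorithm}\label{algorithm}
While the support is not empty, take the unique good center with nonempty support, perform its tower, and pass to the controlled transform. The method fails if at some stage there is no such center, or if the process does not stop.

Under a test morphism, each center of a successful run pulls back either to the unit ideal or to the center that the method prescribes. The final support remains empty. This proves (ii) and (iii) in Theorem~\ref{main}.

\subsection{Invariants of functorial equivalence classes}

\subsubsection{Pushforwards}
Let $i\colon X\hookrightarrow\overline X$ be a suborbifold of pure codimension $c$, with ideal $I_X$. A center $\overline J$ on $\overline X$ is \emph{admissible} for $(X,I,a)$ if $I_X\le\overline J$ and $I\le(\overline J|_X)^a$.

By Lemma~\ref{exchange}, the first condition says that $\overline J$ has presentations beginning with the equations of $X$, with weight one. Conversely, a center $J$ on $X$ gives a center $i_*J=I_X+J$ by lifting a presentation, and \eqref{pieces} shows that the choices do not matter. So $i_*$ is a bijection between admissible centers of type $w$ on $X$ and those of type $(1^c,w)$ on $\overline X$. By \eqref{step} and (K2), the tower of $i_*J$ is the pushforward of the tower of $J$. The \emph{invariant of the triple} is $(1^c,\inv_x)$ on the support, and $\infty$ elsewhere on $\overline X$.

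Following \cite[\S\S6.2, 7.2]{ATW}, two triples are \emph{functorially equivalent} if they have the same admissible submonomial centers, and continue to do so after test morphisms and admissible blow ups.

\begin{proposition}\label{trick}
Functorially equivalent triples have the same admissible centers and the same invariant.
\end{proposition}
\begin{proof}
Let $\overline J=(t^{1/w})+N$ on a chart $U$, and choose an integer $e\ge1$ with all $ew_i$ integral. On $U\times\mathbb A^1_s\times\mathbb A^k_y$, with $s$ a monomial, consider the submonomial center
\[
K=(t_i-s^{ew_i}y_i:\ i\le k)+(s^e)+N .
\]
We have $\overline J\le K$, since $w_i\le1$. So $K$ is admissible if $\overline J$ is.

Conversely, let $v$ be a valuation on $U$ or on $X|_U$, with algebraically closed fraction field. Lift it to the product by choosing $s$ with $v(s^e)=v(\overline J)$ and solving $t_i=s^{ew_i}y_i$. Then $v(K)=v(\overline J)$. So $\overline J$ is admissible if $K$ is, which proves the first claim.

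For the second, we show that the invariant at $x$ is the least type of an admissible center through a point over $x$, taken over all test morphisms. No such type is smaller, as one sees by restricting to the log fiber and using Corollary~\ref{invariant}(i).

To attain the invariant, let $B'$ be the localization of $B_P[\widetilde P]$ at the image of $x$, with a regular system of parameters of its closed stratum added to the log structure. Base change to $B'$ does not change $\cO_x$ or $\fp_x$, and by \eqref{px} it makes $\fp_x$ monomial. Pass to the completion, and lift an admissible center $(t^{1/w})$ of least type from $\widehat S_x$. The lifted parameters have dual derivations, and $i_*\big((t^{1/w})+\fp_x^{1/a}\big)$ is an admissible center of the required type.
\end{proof}

\subsubsection{Dependence on the class}
Goodness is expressed through admissibility and the invariant before and after a tower. By Proposition~\ref{trick}, the pushforward of each stage of \S\ref{algorithm}, including failure or termination, depends only on the equivalence class. This is the last assertion of Theorem~\ref{main}.

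For $a=1$, formula \eqref{pieces} shows that a center is admissible for $(X,I,1)$ if and only if $\overline I\le\overline J$. By (K2), the relation between $I$ and $\overline I$ persists under controlled transforms. So $(X,I,1)$ and $(\overline X,\overline I,1)$ are equivalent, which gives Theorem~\ref{principalization}(iv).

\subsection{Existence of order reduction}
Let $f$ be rich, and suppose that $V(I)$ lies over $T$.

\begin{proposition}\label{exist}
If the support is not empty, then after a permissible blow up of $B$ there is a good center with nonempty support.
\end{proposition}
\begin{proof}
{\sc The center.} By Corollary~\ref{invariant}(iii), $\inv$ has a minimum $w$, attained on a closed set. Cover this set by finitely many affine \'etale charts $U$ as in the proof of that corollary. Each carries a contact sequence $t$ of type $w$, defined by identities valid on all of $U$, and dual derivations $\partial_1,\dots,\partial_k$. We give $\partial_i$ level $i$. On the rich suborbifold $H=V(t)$ put
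\[
C=\sum_{g,\ |\Delta|<a}(\Delta g|_H)^{1/(a-|\Delta|)},
\]
where $g$ runs over generators of $I$ and $\Delta$ over words in the $\partial_i$.

Since $V(C)\subseteq V(I)$, Theorem~\ref{cleaning} applies to a power of $C$. After one permissible base change, and after refining the charts, each chart has a monomial $\mathbb Q$-ideal $N$ with $C\le N|_H$ and with $C/N$ clean on the corresponding log blow up of $H$. The base change is surjective, so $w$ is still attained.

Put $J=(t^{1/w})+N$. We show that $J$ is good. By Proposition~\ref{unique}, these local centers then glue with the unit ideal on $\{\inv>w\}$.

{\sc Admissibility.} We prove that $\Delta g\in J_{a-|\Delta|}$ at each point of $V(J)$, by descending induction on $|\Delta|$. This is trivial when $|\Delta|\ge a$. Otherwise put $\varphi=\Delta g$ and $c=a-|\Delta|$. Since $C\le N|_H$, we have $\varphi\in J_c+(t)$.

The derivation $E=\sum t_i\partial_i$ preserves $J_c$ and acts on $(t)^n/(t)^{n+1}$ as multiplication by $n$. By induction, $E\varphi\in J_c$. So $\varphi\in J_c+(t)^n$ with $n\ge1$ implies $\varphi\in J_c+(t)^{n+1}$. Krull's intersection theorem gives $\varphi\in J_c$. For the empty word this says that $J$ is admissible. It follows that $\inv=w$ on $V(J)$.

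{\sc Improvement.} Suppose that $(I/\ell^a,a)$ has $\inv\le w$ at a point $x'$ of the last cover. Let $J'$ be an admissible center of type at most $w$ through the closed point of $\widehat S_{x'}$. Let $j$ be the first index with $y_j(x')\ne0$, or $j=k$ if there is none.

Given an operator $\Delta$ of level at most $j$, let $\Delta'$ be the product of the transforms of its factors from Lemma~\ref{tower}(ii). These transforms kill all $\ell_\lambda$. So Lemma~\ref{tower}(iii) gives, at $x'$,
\begin{equation}\label{transform}
\big(\Delta'(g/\ell^a)\big)=(\Delta g)/(\ell)^{a-|\Delta|}.
\end{equation}
If $i\le j$ and $|\Delta|\le a-w_i$, it follows that $\Delta'(g/\ell^a)$ divides $\Delta g/\ell_{w_i}$. Dividing the identity for $t_i$ by $\ell_{w_i}$, we see that $y_1,\dots,y_j$ is a contact sequence for $(I/\ell^a,a)$ at $x'$.

By Lemma~\ref{rigidity}, all of $y_1,\dots,y_j$ vanish at $x'$. Hence $j=k$ and $J'=(y^{1/w})$. The same lemma shows that $\Delta'(g/\ell^a)\in(y)+\fp_{x'}$ whenever $|\Delta|<a$. Since $N=(\ell)$ at $x'$, formula \eqref{transform} says that $C/N$ is not clean at the point $x'$ of $V(y)$. But $V(y)$ is log smooth over $H$, so this contradicts the choice of $N$.
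\end{proof}

\subsubsection{Termination}
Start with $T=\overline{f(V(I))}$, and alternate the base change of Proposition~\ref{exist} with the tower of the good center, replacing $T$ by its preimage. All stages $X^{(n)}$ are rich, by Lemma~\ref{rich} and (K1). Their minimal invariants $w^{(n)}$ strictly increase. By the dimension inequality, an invariant at a point over $x\in X$ has length at most $\dim\cO_x$. If $\dim X<\infty$, the process therefore stops by Corollary~\ref{invariant}(ii).

In general, suppose that it does not stop. Let $Z_n\subseteq X^{(n)}$ be the set where $\inv\le w^{(m)}$ for some $m$. It is closed by Corollary~\ref{invariant}(iii), and it is not empty. The transition maps are proper and send $Z_{n+1}$ into $Z_n$. So the images of the $Z_n$ in $X$ have a common point $x$. A point of $Z_n$ over $x$ lifts, with unchanged invariant, until it lies in a center. Its invariant is thus $w^{(m)}$ for some $m\ge n$. Hence infinitely many $w^{(m)}$ have length at most $\dim\cO_x$, which again contradicts Corollary~\ref{invariant}(ii).

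The composition $B'\to B$ of the finitely many base changes is permissible by Lemma~\ref{base}(i). Good centers remain good under base change, so the towers pulled back to $B'$ form a successful run of \S\ref{algorithm}. By (K1), every stage of a run on a rich morphism is an orbifold. This proves (i) and completes the proof of Theorem~\ref{main}.

When $a=1$, the last controlled transform is the unit ideal. So the pullback of $I$ is a product of exceptional monomials, and Theorem~\ref{principalization} follows.\qed

\appendix
\section{The hypotheses on derivations}
This appendix supports Remark~\ref{comparison} and is not used in the proofs.

\subsection{Abundance}

\subsubsection{Coherence}\label{coherence}
The wording of \cite[\S2.5]{ATW} asks for (c) only when $\fq=\fm_x$. This implies all of (c) if, as is tacitly assumed there, the derivatives of an ideal form a coherent ideal, also after base change and log \'etale morphisms.

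Indeed, let $\omega=\sum a_j\,d\log m_j$ be nonzero at $\fq$; every element of $\Omega_x$ has this form. Near $x$, map $X\times\mathbb G_m^n$, with coordinates $\tau_j$, to $B'=B\times\Spec\QQ[\mathbb N^n]$ by the monomials $m_j/\tau_j$. It is log \'etale over $X\times_BB'$. The function $F=\sum a_j(\tau_j-1)$ vanishes on the section $\tau=1$ and has differential $\omega$ there. By the pointwise condition, its derivative ideal is trivial at $\fq$. By coherence, some derivation defined near $x$ has $\partial F\ne0$ at $\fq$. Its restriction to the section is an element of $\cD_x$ that does not kill $\omega$ at $\fq$.

\begin{example}\label{example1}
Let $z\in u\QQ[[u]]$ be transcendental over $\QQ(u)$. Then $O=\QQ[[u]]\cap\QQ(u,z)$ is an excellent discrete valuation ring. With trivial log structures, consider the regular morphism
\[
X=\Spec O[v]\to B=\Spec\QQ[u,v],\qquad I=(v-z).
\]
Where $u=0$ we have $\Omega(x)=0$, and on the open set $u\ne0$ the module $\Omega$ is free on $dz$. So the pointwise form of abundance holds.

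After any blow up of $B$ there are still no parameters over $u=0$. So submonomial centers are monomial there, and the same remains true after blowing them up. The generic point $\eta$ of $V(I)\cong\Spec O$ lies over the generic point of $B$ and has trivial log structure. By properness, it specializes at every stage to a point over $u=0$. Hence no nonzero center contains $\eta$, and $I$ never becomes monomial.
\end{example}

\subsection{Stability of orbifolds}

\begin{example}\label{example2}
Let $\phi,\psi\in u\QQ[[u]]$ be algebraically independent over $\QQ(u)$. Put $z=\phi+s\psi$ and $O=\QQ(s)[[u]]\cap\QQ(s,u,z)$. Let $X=\Spec O[v]_{(u,v)}$, strict over the toric plane $B=\Spec\QQ[u,v]$. This is a relative logarithmic orbifold: $\Omega$ is finite free where $u\ne0$, and the two points with $u=0$ have no parameters.

The log blow up of $(u,v)$ is both a base change and a monomial blow up. At its point $u=0$, $v/u=s$, the function $v/u-s$ is a parameter. By continuity, a derivation there satisfies $\partial z=\psi\,\partial s$. Since $\psi$ is transcendental over $\QQ(s,u,v,z)$, this forces $\partial s=0$. So (a) fails.
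\end{example}

\begin{thebibliography}{ATW25}
\bibitem[ABTW]{ABTW} D. Abramovich, A. Belotto da Silva, M. Temkin, J. W{\l}odarczyk, \emph{Principalization on logarithmically foliated orbifolds}, arXiv:2503.00926.
\bibitem[AK]{AK} D. Abramovich, K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).
\bibitem[ATW]{ATW} D. Abramovich, M. Temkin, J. W{\l}odarczyk, \emph{Relative desingularization and principalization of ideals}, arXiv:2003.03659.
\bibitem[ATW20]{ATW-log} D. Abramovich, M. Temkin, J. W{\l}odarczyk, \emph{Principalization of ideals on toroidal orbifolds}, J. Eur. Math. Soc. 22 (2020).
\bibitem[ATW24]{ATW-weighted} D. Abramovich, M. Temkin, J. W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory 18 (2024).
\bibitem[ATW25]{ATW-monomial} D. Abramovich, M. Temkin, J. W{\l}odarczyk, \emph{Functorial monomialization and uniqueness of centers for relative principalization}, arXiv:2503.13345.
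\bibitem[Br]{Brais} M. J.-L. Brais, \emph{Streamlining resolution of singularities with weighted blow-ups}, arXiv:2512.01859.
\bibitem[Ka]{Kato} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).
\bibitem[McQ]{McQ} M. McQuillan, with G. Marzo, \emph{Very fast, very functorial, and very easy resolution of singularities}, arXiv:1906.06745.
\bibitem[MT]{MT} S. Molcho, M. Temkin, \emph{Logarithmically regular morphisms}, Math. Ann. 379 (2021).
\bibitem[Ni]{Niziol} W. Nizio{\l}, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. 15 (2006).
\bibitem[Og]{Ogus} A. Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge University Press, 2018.
\bibitem[Qu]{Quek} M. H. Quek, \emph{Logarithmic resolution via weighted toroidal blow-ups}, arXiv:2005.05939.
\bibitem[QR]{QR} M. H. Quek, D. Rydh, \emph{Weighted blow-ups}, preprint, 2022.
\bibitem[St]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
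\bibitem[Te18]{Tem} M. Temkin, \emph{Functorial desingularization over $\mathbf Q$: boundaries and the embedded case}, Israel J. Math. 224 (2018), arXiv:0912.2570.
\bibitem[Te25]{Tem-dream} M. Temkin, \emph{Dream resolution and principalization I: enough derivations}, arXiv:2503.18205.
\bibitem[W{\l}22]{Wlo} J. W{\l}odarczyk, \emph{Functorial resolution by torus actions}, arXiv:2203.03090.
\bibitem[W{\l}26]{Wlo-qe} J. W{\l}odarczyk, \emph{Functorial simple normal crossings resolution of quasi-excellent schemes in characteristic zero}, arXiv:2612.45015.
\end{thebibliography}
\end{document}
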